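\documentclass[12pt]{amsart}
\title{A short proof that large implies henselian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Kk}{\mathbb{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{Claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Johnson, Tran, Walsberg, and Ye proved that the large fields are, up to elementary equivalence, the fraction fields of henselian local domains with non-zero maximal ideal.
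We give a short self-contained proof.
The domain is built from rings of power series in one variable by repeatedly restricting the constant term.
The argument needs no topology or algebraic geometry and treats all large fields at once.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $K$ denotes a field.
We call $K$ \textbf{large} if every $f \in K[x,y]$ which has a zero in $K^2$ where $\partial f/\partial y$ does not vanish has infinitely many zeros in $K^2$.
One may equivalently ask that a smooth $K$-curve have either no $K$-points or infinitely many, but we work only with the first formulation.
The notion goes back to Pop~\cite{Pop96} and Sander~\cite{San96}.
It covers separably closed, real closed, and pseudofinite fields, and it excludes number fields; see~\cite{BSF13} for a survey.

\medskip
Call a local domain \textbf{proper} if its maximal ideal is non-zero.
Efroymson~\cite{Efr72} and Pop~\cite{Pop10} showed that proper henselian local domains have large fraction fields.
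Johnson, Tran, Walsberg, and Ye found a converse~\cite[Theorem~A]{JTWY}.

\begin{thmA}
The following are equivalent.
\begin{enumerate}[leftmargin=*]
\item $K$ is large.
\item $K$ is elementarily equivalent to $\Frac(R)$ for some proper henselian local domain $R$.
\end{enumerate}
\end{thmA}

We give a new proof of Theorem~A.
The substantial implication is from (1) to (2), and we obtain it in the following stronger form, which corresponds to \cite[Theorem~8.8, Corollary~8.9]{JTWY}.

\begin{thmB}
If $K$ is large, then there is a proper henselian local domain $R \supseteq K$, with maximal ideal $\mm$, such that $R = K \oplus \mm$ and $K \preceq \Frac(R)$.
Given a $|K|^+$-saturated $\Kk \succeq K$, one can also arrange that $\Frac(R) \preceq \Kk$.
\end{thmB}

The construction is quickly described.
Largeness yields a chain
\[ K = K_0 \subseteq A_0 \subseteq K_1 \subseteq A_1 \subseteq K_2 \subseteq \cdots \]
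in which $K_n \preceq K_{n+1}$ and $A_n$ is the ring of separably algebraic power series over $K_n$ in one variable $t_n$.
Each $A_n$ is a proper henselian local domain, but their union is a field.
So we keep only their maximal ideals, and put
\[ R = K + t_0A_0 + t_1A_1 + t_2A_2 + \cdots. \]
This ring is henselian because a simple root can be lifted one summand at a time.
Its fraction field is $\bigcup_n K_n$ because it contains each $t_nK_n$.

\medskip
The original proof, the only earlier one known to us, occupies Sections~3, 4, 6, 7, and~8 of~\cite{JTWY}.
It compares the \'etale-open topology with the finite-closed topology, deduces an inverse function theorem, and identifies germs of Nash functions with algebraic power series in several variables.
These series are then evaluated at a set of infinitesimals.
Separably closed fields require a different argument.
We take two ideas from the last step of that proof: the use of an elementary chain, and the device of putting $K_n$ into the fraction field by putting a non-zero multiple of $K_n$ into the ring.
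The rest is replaced by Lemmas~\ref{lem:lift} and~\ref{lem:special} below.
We do not reprove the topological theorems of~\cite{JTWY}, which have their own interest.

\medskip
Section~\ref{sec:series} supplies one step of the chain.
Theorem~B is proved in Section~\ref{sec:main}, and Theorem~A is completed in Section~\ref{sec:converse}.

\subsection*{A note on the ingredients}
The contribution of this paper is the construction in Section~\ref{sec:main}.
The other ingredients are known, and we prove them so that the whole argument is in view.
Proposition~\ref{prop:embed} is a weak form of the fact that a large field is existentially closed in its Laurent series field, see \cite[Proposition~1.1]{Pop96} and \cite[Theorem~15]{Kuh04}.
The substitution in its proof is a standard one, used for instance by Furstenberg~\cite{Fur67}.
Restricting constant terms is the classical $D+M$ construction~\cite{BR76}, and Lemma~\ref{lem:lift}(1) is a variant of the transitivity of henselian pairs, see \cite[\S2]{BvdD}.

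\medskip
The work closest in method is Johnson's construction of generalized t-henselian topologies on countable large fields~\cite[\S3]{Joh25}.
He also avoids Nash functions, by lifting simple roots from $K$ to $K[[t]]$ and then applying existential closedness; the objects he enlarges are finite sets rather than rings.
Chains of iterated power series fields are used by Le\'on S\'anchez and Tressl~\cite[\S5]{LST} to build differentially large fields.

\section{Conventions and background}

\subsection{Basic algebra}
Rings are commutative and unital.
We assume the primitive element theorem, Gauss's lemma, and Hensel's lemma for $K[[t]]$.
A \textbf{simple root} of a polynomial $f$ over a domain is an element $b$ with $f(b) = 0 \ne f'(b)$.
Given a ring homomorphism $\pi \colon A \to B$ and $f \in A[x]$, we write $\pi f$ for the image of $f$ in $B[x]$.

\begin{definition}
A homomorphism $\pi \colon A \to B$ of domains \textbf{lifts simple roots} if, for every $f \in A[x]$ and every simple root $b \in B$ of $\pi f$, there is $a \in A$ with $f(a) = 0$ and $\pi(a) = b$.
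\end{definition}

A local domain is \textbf{henselian} if its residue map lifts simple roots.
Hensel's lemma says that $K[[t]]$ is henselian.

\begin{lemma}\label{lem:lift}
Suppose that $\pi \colon A \to B$ lifts simple roots.
\begin{enumerate}[leftmargin=*]
\item If $\rho \colon B \to C$ lifts simple roots, then so does $\rho \circ \pi$.
\item If $D$ is a subring of $B$, then the restriction $\pi^{-1}(D) \to D$ lifts simple roots.
\item If $B$ is a field and $\pi$ is onto, then $A$ is henselian local with maximal ideal $\ker \pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $f \in A[x]$ and lift a simple root $c$ of $\rho\pi f$ to a root $b$ of $\pi f$.
The root $b$ is simple, since $\rho$ sends $(\pi f)'(b)$ to $(\rho \pi f)'(c) \ne 0$.
So $b$ lifts to a root of $f$.
Part (2) holds because any lift of an element of $D$ lies in $\pi^{-1}(D)$.
For (3), if $\pi(a) \ne 0$ then the simple root of $\pi(a)x - 1$ lifts to an inverse of $a$.
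Thus $A$ is local with residue map $\pi$.
\end{proof}

\subsection{Model theory}
Fields are structures in the language of rings, and $\preceq$ denotes elementary inclusion.
We use the compactness theorem and the fact that the union of an elementary chain is an elementary extension of each member.
The last sentence of Theorem~B also uses the downward L\"owenheim--Skolem theorem, and the fact that an elementary extension of $K$ of cardinality $|K|$ embeds elementarily over $K$ into any $|K|^+$-saturated elementary extension of $K$.
All of this is in~\cite{Hod93}.

\begin{fact}\label{fact:elem}
Largeness is preserved by elementary equivalence.
\end{fact}

\begin{proof}
For each $d$ and $N$, a first-order sentence says that every $f$ of degree at most $d$ having a zero where $\partial f/\partial y \ne 0$ has at least $N$ zeros.
These sentences axiomatize largeness.
\end{proof}

\section{Algebraic power series over large fields}\label{sec:series}
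Let $H(K)$ be the subfield of $K(\!(t)\!)$ consisting of the elements that are separably algebraic over $K(t)$, and let $A(K) = H(K) \cap K[[t]]$.
The goal of this section is to place $H(K)$ inside an elementary extension of $K$ when $K$ is large.
Lemma~\ref{lem:A} holds over any field.

\begin{lemma}\label{lem:A}
The constant term map $A(K) \to K$ lifts simple roots.
\end{lemma}

\begin{proof}
Let $f \in A(K)[x]$.
Hensel's lemma lifts a simple root of $f$ modulo $t$ to a root $a \in K[[t]]$ of $f$, and $f'(a)$ has non-zero constant term.
Hence $a$ is separably algebraic over $H(K)$, and therefore over $K(t)$.
So $a \in A(K)$.
\end{proof}

The next lemma is where largeness is used.

\begin{lemma}\label{lem:special}
If $K$ is large and $a_1,\ldots,a_n \in H(K)$, then there is a $K$-algebra homomorphism $K[a_1,\ldots,a_n] \to K$.
\end{lemma}

\begin{proof}
By the primitive element theorem, $K(t,a_1,\ldots,a_n) = K(t)[u]$ for some $u \in H(K)$.
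Multiplying by a power of $t$, we may assume $u \in K[[t]]$.
Let $f$ be the minimal polynomial of $u$ over $K(t)$, scaled to be an irreducible element of $K[t,y]$.
By Gauss's lemma, $K[t,u] \cong K[t,y]/(f)$.

\begin{Claim*}
The polynomial $f$ has infinitely many zeros in $K^2$.
\end{Claim*}

\begin{proof}[Proof of the claim]
By separability $\frac{\partial f}{\partial y}(t,u) = t^e w$, with $e \ge 0$ and $w$ a unit of $K[[t]]$.
Write $u = p + t^{e+1}z$ with $p \in K[t]$ and $z \in K[[t]]$, and set
\[ g(t,y) = t^{-(2e+1)} f(t,\, p + t^{e+1}y) \in K[t,t^{-1}][y]. \]
Since $p + t^{e+1}y = u + t^{e+1}(y - z)$, expanding $f$ around its root $u$ gives
\[ g(t,y) \in w(y - z) + tK[[t]][y]. \]
It follows that $g \in K[t,y]$ and $g(0,y) = w(0)(y - z(0))$.
So $g$ has exactly one zero with $t = 0$, and $\partial g/\partial y$ does not vanish there.
By largeness $g$ has infinitely many zeros $(\alpha,\beta) \in K^2$ with $\alpha \ne 0$.
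The map $(\alpha,\beta) \mapsto (\alpha, p(\alpha) + \alpha^{e+1}\beta)$ sends these injectively to zeros of $f$.
\end{proof}

Choose a non-zero $d \in K[t]$ such that $a_1,\ldots,a_n \in K[t,u][1/d]$.
No $t - \alpha$ divides $f$, so $f$ has only finitely many zeros with a given first coordinate $\alpha$.
By the claim, some zero $(\alpha,\beta)$ of $f$ has $d(\alpha) \ne 0$.
Then $t \mapsto \alpha$, $u \mapsto \beta$ defines a $K$-algebra homomorphism $K[t,u][1/d] \to K$, which we restrict to $K[a_1,\ldots,a_n]$.
\end{proof}

\begin{proposition}\label{prop:embed}
If $K$ is large, then $H(K)$ embeds over $K$ into an elementary extension of $K$.
\end{proposition}

\begin{proof}
Take a constant symbol $c_a$ for each $a \in H(K)$.
To the elementary diagram of $K$, written with the symbols $c_a$ for $a \in K$, add the sentences $c_a + c_b = c_{a+b}$ and $c_ac_b = c_{ab}$ for all $a,b \in H(K)$.
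By Lemma~\ref{lem:special}, any finite part of this theory can be satisfied in $K$.
Compactness gives $K' \succeq K$ and a $K$-algebra homomorphism $H(K) \to K'$.
It is injective because $H(K)$ is a field.
\end{proof}

\section{Large implies henselian}\label{sec:main}
Theorem~B is the combination of Theorem~\ref{thm:main} and Corollary~\ref{cor:sat}.

\begin{theorem}\label{thm:main}
If $K$ is large, then there is a proper henselian local domain $R \supseteq K$, with maximal ideal $\mm$, such that $R = K \oplus \mm$ and $K \preceq \Frac(R)$.
\end{theorem}

\begin{proof}
Let $K_0 = K$.
Given $K_n \succeq K$, which is large by Fact~\ref{fact:elem}, use Proposition~\ref{prop:embed} to choose $K_{n+1} \succeq K_n$ containing a copy of $H(K_n)$ over $K_n$.
Let $A_n \subseteq K_{n+1}$ be the resulting copy of $A(K_n)$, let $t_n \in A_n$ be its variable, and let $\pi_n \colon A_n \to K_n$ be the constant term map.
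Define subrings $R_n \subseteq K_n$ by
\[ R_0 = K, \qquad R_{n+1} = \pi_n^{-1}(R_n). \]
As $\pi_n$ is the identity on $K_n$, we have $R_n \subseteq R_{n+1}$.
Put $R = \bigcup_n R_n$.

\medskip
Each map in the tower
\[ \cdots \xrightarrow{\ \pi_2\ } R_2 \xrightarrow{\ \pi_1\ } R_1 \xrightarrow{\ \pi_0\ } R_0 = K \]
lifts simple roots, by Lemmas~\ref{lem:A} and~\ref{lem:lift}(2).
So does each composite $R_n \to K$, by Lemma~\ref{lem:lift}(1).
These composites extend one another, since $\pi_n$ is the identity on $R_n$.
Their union is a homomorphism $\pi \colon R \to K$ fixing $K$.
It lifts simple roots because any polynomial over $R$ is a polynomial over some $R_n$.
By Lemma~\ref{lem:lift}(3), $R$ is a henselian local domain with maximal ideal $\mm = \ker\pi$, and $R = K \oplus \mm$.

\medskip
Finally, $t_nK_n \subseteq \ker \pi_n \subseteq \mm$ for every $n$.
Hence $\mm \ne 0$, and every $a \in K_n$ is a quotient $(t_na)/t_n$ of elements of $R$.
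Therefore $\Frac(R) = \bigcup_n K_n$, which is an elementary extension of $K$.
\end{proof}

\begin{corollary}\label{cor:sat}
If $\Kk \succeq K$ is $|K|^+$-saturated, then $R$ in Theorem~\ref{thm:main} can be chosen so that $K \preceq \Frac(R) \preceq \Kk$.
\end{corollary}

\begin{proof}
Large fields are infinite and $H(K_n)$ is algebraic over $K_n(t)$, so $|H(K_n)| = |K_n|$.
By L\"owenheim--Skolem we can take $|K_{n+1}| = |K_n|$ at each step.
Then $|\Frac(R)| = |K|$, so $\Frac(R)$ embeds elementarily into $\Kk$ over $K$.
\end{proof}

The following remark is only for comparison with \cite{JTWY}, whose terminology it uses.

\begin{remark}
For $K$ not separably closed, \cite[Theorem~8.8]{JTWY} presents the fraction field as $\Frac(K[E]^{\mathrm{h}})$, where $E \subseteq \Kk$ is a $K$-infinitesimal set and $K[E]^{\mathrm{h}}$ is the ring of values of Nash germs at tuples from $E$.
With $R$ as in Corollary~\ref{cor:sat}, one can take $E = \mm \setminus \{0\}$.
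Indeed, an \'etale image containing $0 \in K^m$ contains a set defined by $\exists y\,[f(x,y) = 0 \ne g(x,y)]$, where $f(0,y)$ has a simple root $b \in K$ with $g(0,b) \ne 0$.
For any $m$-tuple $\varepsilon$ from $\mm$, the root $b$ lifts to a root $b' \in R$ of $f(\varepsilon,y)$, and $g(\varepsilon,b')$ has non-zero residue.
So $E$ is $K$-infinitesimal.
The ring $K[E]^{\mathrm{h}}$ contains $K + \mm = R$ and is algebraic over $K(E) = \Frac(R)$, which is relatively algebraically closed in $\Kk$.
Hence $\Frac(K[E]^{\mathrm{h}}) = \Frac(R)$.
\end{remark}

\section{Henselian implies large}\label{sec:converse}
It remains to prove the implication due to Efroymson and Pop.
We give the usual rescaling argument.

\begin{proposition}\label{prop:converse}
If $R$ is a proper henselian local domain, then $\Frac(R)$ is large.
\end{proposition}

\begin{proof}
Let $\mm$ be the maximal ideal, and suppose that $f \in \Frac(R)[x,y]$ has a zero in $\Frac(R)^2$ where $\partial f/\partial y \ne 0$.
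After translating and clearing denominators, we have $f \in R[x,y]$, $f(0,0) = 0$, and $c = \frac{\partial f}{\partial y}(0,0) \ne 0$.
For $s \in \mm$, inspecting monomials shows that
\[ c^{-2}f(c^2s, cy) \in y + y^2R[y] + \mm R[y]. \]
This polynomial has $0$ as a simple root modulo $\mm$, so it has a root $b_s \in R$.
Thus $(c^2s, cb_s)$ is a zero of $f$ for each $s \in \mm$.
These zeros are distinct, and $\mm$ is infinite because the powers of a non-zero element of $\mm$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Theorem~\ref{thm:main} shows that (1) implies (2).
Proposition~\ref{prop:converse} and Fact~\ref{fact:elem} show that (2) implies (1).
\end{proof}

\end{document}
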